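\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SN}{\mathbb{S}^{N-1}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\nh}{\hat{\mathbf{n}}}
\newcommand{\Band}{\mathrm{Band}}
\newcommand{\Core}{\mathrm{Core}}
\newcommand{\Cp}{\mathrm{Cap}}
\newcommand{\VN}{\mathfrak{V}_N}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[The band decomposition for pure spherical spin glasses]
{A short proof of the band decomposition of the Gibbs measure
of pure spherical spin glasses}
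\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subag proved that at low temperature the Gibbs measure of the pure $p$-spin
spherical model, $p\ge3$, is carried by bands of width $N^{-1/2}$ around the
deepest critical points, and that these bands are mutually orthogonal pure
states. We give a short proof of this theorem at full strength, starting from
the same earlier results on critical points. Around each deep critical point
we single out a small cap. Inside it, one second moment bound controls both
masses and overlaps. Outside it, the mass is negligible by a deterministic
comparison of two Gaussian integrals. We need no free energy formula and no
fluctuation theorem for the $2$-spin model. Tightness of the free energy and
absence of temperature chaos follow in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

Fix $p\ge3$ and let $\SN=\{\bs\in\R^N:|\bs|=\sqrt N\}$. The pure $p$-spin
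spherical model is the random function
\[
H_N(\bs)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p=1}^N J_{i_1,\dots,i_p}\,
\sigma_{i_1}\cdots\sigma_{i_p},\qquad \bs\in\SN,
\]
whose coefficients are independent standard Gaussians. Write
$R(\bs,\bs')=\bs\cdot\bs'/N$ for the overlap and $\mu_N$ for the uniform
probability measure on $\SN$. At inverse temperature $\beta$, put
\[
Z_{N,\beta}(B)=\int_B e^{-\beta H_N}\,d\mu_N,\qquad
Z_{N,\beta}=Z_{N,\beta}(\SN),\qquad
G_{N,\beta}(B)=Z_{N,\beta}(B)/Z_{N,\beta}.
\]

If $p$ is odd, list the critical points of $H_N$ on $\SN$ as
$\bs_0^1,\bs_0^2,\dots$ by increasing value, and let $[k]=\{1,\dots,k\}$. If
$p$ is even, list the antipodal pairs $\bs_0^i$, $\bs_0^{-i}=-\bs_0^i$ in the
same way, and let $[k]=\{\pm1,\dots,\pm k\}$. Let $-E_0$ be the zero of the
complexity function of \cite{ABC}; it is the limit of $\min H_N/N$, and
$E_0>2\sqrt{(p-1)/p}$. Define $\gamma$, $a$ and $\theta_*\in(0,1)$ by
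\[
\gamma=\sqrt{p(p-1)},\qquad a=pE_0/\gamma>2,\qquad \theta_*+1/\theta_*=a.
\]
For large $\beta$, let $q_*=q_*(\beta)$ be the largest solution in $(0,1)$ of
\begin{equation}\label{eq:theta}
\theta(q):=\beta\gamma\,q^{p-2}(1-q^2)=\theta_*.
\end{equation}
This is the value $q_*$ of \cite{Sub17b}. Finally, set
\[
\Band_i(\epsilon)=\{\bs\in\SN:|R(\bs,\bs_0^i)-q_*|\le\epsilon\},
\]
and let $G_{N,\beta}^{c,i}$ be $G_{N,\beta}$ conditioned on
$\Band_i(cN^{-1/2})$. Our aim is a short proof of the main theorem of
\cite{Sub17b}. Probabilities of overlap events are averaged over the disorder.

\begin{thm}[Subag]\label{thm:main}
For all sufficiently large $\beta$ the following hold.
\begin{enumerate}
\item Asymptotic support:
\[
\lim_{k,c\to\infty}\liminf_{N\to\infty}
\E\,G_{N,\beta}\Big(\bigcup_{i\in[k]}\Band_i(cN^{-1/2})\Big)=1.
\]
\item Purity: for every $i$ and every $c>0$,
\[
\lim_{\rho\to\infty}\limsup_{N\to\infty}
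\E\,G^{c,i}_{N,\beta}\otimes G^{c,\pm i}_{N,\beta}
\big\{|R(\bs,\bs')\mp q_*^2|>\rho N^{-1/2}\big\}=0,
\]
where the lower signs apply only to even $p$.
\item Orthogonality: for all $i\ne\pm j$ and $c,\delta>0$,
\[
\lim_{N\to\infty}\E\,G^{c,i}_{N,\beta}\otimes G^{c,j}_{N,\beta}
\big\{|R(\bs,\bs')|>\delta\big\}=0.
\]
\end{enumerate}
\end{thm}

As in \cite{Sub17b}, we take as given the earlier results of
\cite{Sub17a,SZ} on the lowest critical points (Theorem \ref{thm:SZ} below).
They involve neither the temperature nor the Gibbs measure. Beyond them we use
only the Kac--Rice formula, Gaussian concentration and textbook facts about
the GOE. No statement from \cite{Sub17b} is assumed. The same estimates
recover two further theorems of that paper.

\subsection*{The free energy}
Let $c_p>0$ be the constant in \eqref{eq:mN} below, and define
\begin{equation}\label{eq:Lambda}
\Lambda(q)=\tfrac12\log(1-q^2)+\beta E_0q^p
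+\tfrac12\beta^2\big(1-q^{2p}-pq^{2p-2}(1-q^2)\big).
\end{equation}

\begin{cor}\label{cor:FE}
For large $\beta$, the sequence
$\log Z_{N,\beta}-N\Lambda(q_*)+\frac{\beta q_*^p}{2c_p}\log N$ is tight.
\end{cor}

\subsection*{Absence of temperature chaos}
The overlap of samples at two low temperatures does not concentrate at a
single value.

\begin{cor}\label{cor:chaos}
For large $\beta_1,\beta_2$ there is $\kappa>0$ such that, for
$q_0\in\{0,\,q_*(\beta_1)q_*(\beta_2)\}$ and all $\epsilon>0$,
\[
\liminf_{N\to\infty}\E\,G_{N,\beta_1}\otimes G_{N,\beta_2}
\{|R(\bs,\bs')-q_0|<\epsilon\}\ge\kappa .
\]
\end{cor}

\subsection*{Structure of the paper}
Section \ref{sec:earlier} discusses earlier work and states what we quote.
Section \ref{sec:outline} outlines the argument, and Section \ref{sec:dec}
describes the Hamiltonian near a critical point. The two main estimates are
in Sections \ref{sec:core} and \ref{sec:outside}. Theorem \ref{thm:main} is
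proved in Section \ref{sec:proof} and the corollaries in Section
\ref{sec:cors}. The appendix contains our one application of the Kac--Rice
formula.

\section{Earlier and related works}\label{sec:earlier}

\subsection{The Gibbs measure at low temperature}
The proof in \cite{Sub17b} bounds separately the contributions of five regions
in the plane of overlaps and critical values. Its lower bound on the mass of a
band comes from a log-normal limit law. That law rests on the Baik--Lee
theorem for the spherical $2$-spin model \cite{BL}, which has to be made
uniform in the temperature by revisiting its proof, and on a functional
central limit theorem for linear eigenvalue statistics. Its upper bound for
overlaps far from $q_*$ uses the low temperature $2$-spin free energy, taken
from \cite{Tal06}, together with concentration estimates for the free energies
of bands. Ben Arous, Subag and Zeitouni \cite{BSZ} extended the approach to
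mixtures close to a pure model, with bands of width $o(1)$. The survey
\cite{Sub26} describes both proofs.

We keep the general plan of \cite{Sub17b}: expand $H_N$ around a critical
point, cover a deep sub-level set by caps, and compute two moments of the mass
of a band. We replace the two steps described above by elementary arguments.
The one for the lower bound is Talagrand's method for the lower tail of a
partition function \cite[Section 2.2]{Tal03}, used for directed polymers by
Carmona and Hu \cite{CH}; see \cite[Proposition 2.4]{CNZ} for a recent
alternative. The one for the upper bound compares the Hamiltonian with its
quadratic part. Much finer expansions around a quadratic model, for replica
symmetric spherical models, are developed in \cite{HMP}.

\subsection{Critical points and values}
Let $D_N(u)$ be the Kac--Rice density of the expected number of critical
points with value $u$. It was first studied by Auffinger, Ben Arous and
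\v{C}ern\'y \cite{ABC}.

\begin{thm}[Subag--Zeitouni \cite{SZ}, Subag \cite{Sub17a}]\label{thm:SZ}
There are constants $c_p>0$ and $K_0$, depending only on $p$, such that with
\begin{equation}\label{eq:mN}
m_N=-E_0N+\ell_N,\qquad \ell_N=\frac{\log N}{2c_p}-K_0,
\end{equation}
the following hold as $N\to\infty$.
\begin{enumerate}
\item[(a)] $D_N(m_N)$ is bounded.
\item[(b)] For each $i$, the sequence $v_i:=H_N(\bs_0^i)-m_N$ is tight.
\item[(c)] For $i\ne\pm j$, $R(\bs_0^i,\bs_0^j)\to0$ in probability.
\end{enumerate}
\end{thm}

In the numbering of the arXiv versions, (a) is contained in
\cite[Proposition 3]{SZ}, and (b) in \cite[Theorem 1 and Corollary 2]{SZ}.
Given (b), part (c) is the orthogonality statement of
\cite[Sections 1 and 5]{SZ}, which comes from
\cite[Theorem 5, Lemmas 6 and 7]{Sub17a}. We use (c) only for part (3) of
Theorem \ref{thm:main} and for Corollary \ref{cor:chaos}.

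\subsection{Gaussian facts}\label{sub:facts}
If $f$ is an $L$-Lipschitz function of a standard Gaussian vector, then
$\Var f\le L^2$ and $\E e^{t(f-\E f)}\le e^{t^2L^2/2}$ for $t\in\R$.

Let $g$ be an $(N-1)\times(N-1)$ matrix of independent standard Gaussians,
and let $M=(g+g^T)/\sqrt{2N}$. We use the following; see \cite{AGZ,DS}.
\begin{itemize}
\item For $\epsilon>0$,
$\P\{\lambda_{\min}(M)<-2-\epsilon\}\le e^{-N\epsilon^2/4}$.
\item If $f:\R\to\R$ is $L$-Lipschitz, then $\tr f(M)$ is a
$\sqrt2L$-Lipschitz function of $g$.
\item If $f$ is bounded and continuous, then
$N^{-1}\E\tr f(M)\to\int f\,d\nu^*$, where $\nu^*$ is the semicircle law on
$[-2,2]$. Moreover, $\int(t+s)^{-1}d\nu^*(s)=(t-\sqrt{t^2-4})/2$ for $t>2$.
For $t=a$ this equals $\theta_*$.
\end{itemize}

\section{Outline of the proof of Theorem \ref{thm:main}}\label{sec:outline}

Seen from a critical point of value $m_N+v$, the Hamiltonian is $V+vq^p$,
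where $q$ is the overlap with that point and $V$ is a Gaussian field that does
not depend on $v$. A single inequality, Lemma \ref{lem:KR}, reduces sums over
critical points to $L^2$ norms of functionals of $V$. It remains to study $V$
on two nested caps.

The inner cap, which we call the core, is
$\{q>0:\beta\gamma(1-q^2)\le\tau\}$ with $\theta_*<\tau<1$. Because $\tau<1$,
the mass of any band in the core has second moment comparable to its squared
mean. The same computation bounds the overlap inside the band, which gives
purity. That overlap also bounds the gradient of the log-mass with respect to
the disorder, so convexity gives a lower bound on the mass.

The outer cap has a small radius independent of $\beta$. On it $V$ is close to
a positive definite quadratic form. The corresponding Gaussian measure
concentrates where $\beta\gamma(1-q^2)\approx\theta_*$. Because
$\theta_*<\tau$, the mass between the two caps is exponentially smaller than
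the mass of the core. This is a deterministic statement, valid on an event
whose probability and definition do not involve $\beta$.

Outside the outer caps, $H_N\ge m_N+\delta_0N$ with $\delta_0>0$ independent
of $\beta$. The resulting cost $\beta\delta_0N$ exceeds the entropy cost of a
band, which is about $\frac N2\log\beta$.

Throughout, $N$ is assumed large. The letter $C$ denotes constants depending
only on $p$, and further dependence is shown by subscripts.

\section{Decomposition around critical points}\label{sec:dec}

Let $\nh=(0,\dots,0,\sqrt N)$ and write $\bs=\sqrt N(x,q)$, so that
$x\in\R^{N-1}$, $q=R(\bs,\nh)$ and $|x|^2+q^2=1$. Group the monomials of $H_N$
by the number $k$ of indices different from $N$. This gives
\[
H_N(\bs)=\sqrt N\sum_{k=0}^p\binom pk^{1/2}q^{p-k}h_k(x),\qquad
h_k(x)=\langle g_k,x^{\otimes k}\rangle,
\]
where $g_k\in(\R^{N-1})^{\otimes k}$ is the normalized sum of $\binom pk$
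disjoint blocks of $J$. Thus $g_0,\dots,g_p$ are independent standard Gaussian
tensors. We have $H_N(\nh)=\sqrt Ng_0$ and $\nabla H_N(\nh)=\sqrt p\,g_1$.
Define
\begin{equation}\label{eq:V}
V(\bs)=m_Nq^p+\sqrt N\sum_{k=2}^p\binom pk^{1/2}q^{p-k}h_k(x).
\end{equation}
If $\nh$ is a critical point with value $m_N+v$, then $H_N=V+vq^p$. With
$M=(g_2+g_2^T)/\sqrt{2N}$, the term $k=2$ in \eqref{eq:V} is
$\frac{\gamma N}2q^{p-2}x^TMx$. Since $q^p=1-\frac p2|x|^2+O(|x|^4)$ near
$\nh$, the Hessian of $H_N$ at such a point is
\begin{equation}\label{eq:hess}
\gamma(M+t_vI),\qquad t_v=-\frac{p(m_N+v)}{\gamma N},\qquad
\text{and}\quad t_0=a+O(N^{-1}\log N).
\end{equation}

By a \emph{local functional} we mean a measurable function $F=F(V)\ge0$ that
is unchanged when $V$ is composed with an orthogonal map fixing $\nh$. For a
critical point $\bs_0$ of $H_N$, choose an orthogonal map $O$ with
$O\nh=\bs_0$ and set
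\begin{equation}\label{eq:local}
v(\bs_0)=H_N(\bs_0)-m_N,\qquad
V_{\bs_0}(\bs)=H_N(O\bs)-v(\bs_0)q^p,\qquad F_{\bs_0}=F(V_{\bs_0}).
\end{equation}
The number $F_{\bs_0}$ does not depend on the choice of $O$. Sums over $\bs_0$
always run over critical points, and $\|F\|_2=(\E F(V)^2)^{1/2}$. The next
lemma is proved in the appendix.

\begin{lem}\label{lem:KR}
There is $C_0=C_0(p)$ such that, for every local functional $F$ and every
measurable $\psi\ge0$,
\[
\E\sum_{\bs_0}\psi(v(\bs_0))\,F_{\bs_0}
\le C_0\|F\|_2\int_\R\psi(v)e^{C_0|v|}\,dv.
\]
\end{lem}

\begin{cor}\label{cor:transfer}
If a sequence of local functionals $F=F^{(N)}$ is tight under the law of $V$,
then $F_{\bs_0^i}$ is tight for each $i$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:KR} to $\one\{F>t\}$ and $\psi=\one_{[-L,L]}$. It gives
\[
\P\{F_{\bs_0^i}>t\}\le\P\{|v_i|>L\}+C_L\,\P\{F>t\}^{1/2}.
\]
Now use Theorem \ref{thm:SZ}(b).
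\end{proof}

\section{Mass of bands in the core}\label{sec:core}

Fix $\tau_0$ and $\tau$, depending only on $p$, with $\theta_*<\tau_0<\tau<1$.
Let $q_1=(1-\tau/(\beta\gamma))^{1/2}$ and
\[
\Core=\{q\ge q_1\}=\{q>0,\ \beta\gamma|x|^2\le\tau\},\qquad
B_c=\{|q-q_*|\le cN^{-1/2}\}.
\]
Call a subset of $\SN$ \emph{zonal} if it has the form $\{q\in I\}$ with $I$
Borel. For a zonal set $B$ of positive measure, let $\langle\cdot\rangle_B$
be the average over two independent points $\bs=\sqrt N(x,q)$ and
$\bs'=\sqrt N(x',q')$, each with law proportional to
$\one_Be^{-\beta V}d\mu_N$. Define the local functionals
\[
W(B)=\int_Be^{-\beta V}d\mu_N,\qquad
Q(B)=N\langle\varrho^2\rangle_B,\qquad\text{where}\quad
\varrho=\frac{x\cdot x'}{|x||x'|}.
\]
The scale of all relevant masses is
\[
\VN=\exp\{N\Lambda(q_*)-\beta\ell_Nq_*^p\}.
\]

\begin{prop}\label{prop:first}
For large $\beta$ we have $q_1<q_*<1$ and
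\begin{equation}\label{eq:entropy}
\Lambda(q_*)\ge\beta E_0-\tfrac12\log\beta-C.
\end{equation}
Moreover, there is a centered Gaussian measure $\pi$ on $\R$, of finite
positive total mass and depending on $\beta$, such that for all $c>0$,
\[
\E W(\Core)/\VN\to\pi(\R),\qquad \E W(B_c)/\VN\to\pi([-c,c]).
\]
\end{prop}

\begin{prop}\label{prop:second}
There is $C_1=C_1(p)$ such that, for every zonal $B\subset\Core$ of positive
measure, the variables $w=W(B)/\E W(B)$ and $Q=Q(B)$ satisfy
\begin{align}
\E[w^2(1+Q)]&\le C_1,\label{eq:second}\\
\E\max\{-\log w,0\}&\le C.\label{eq:lower}
\end{align}
In particular, $1/w$ and $Q=w^{-2}\cdot w^2Q$ are tight.
\end{prop}

\subsection{Proof of Proposition \ref{prop:first}}
Under $\mu_N$ the coordinate $q$ has density $\omega_N(1-q^2)^{(N-3)/2}$, with
$\omega_N\sim\sqrt{N/2\pi}$. By \eqref{eq:V}, $V(\bs)$ has mean $m_Nq^p$ and
variance $N(1-q^{2p}-pq^{2p-2}(1-q^2))$. Hence
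\begin{equation}\label{eq:first}
\E W(\{q\in I\})=\omega_N\int_I(1-q^2)^{-3/2}
e^{N\Lambda(q)-\beta\ell_Nq^p}\,dq .
\end{equation}
Differentiating \eqref{eq:Lambda}, with $\theta=\theta(q)$ as in
\eqref{eq:theta}, we find
\[
\Lambda'(q)=-\frac q{1-q^2}\,(1-a\theta+\theta^2)
=\frac q{1-q^2}\,(\theta-\theta_*)(1/\theta_*-\theta).
\]
For large $\beta$ we have $\theta'<0$ on $[q_1,1]$,
$\theta(q_1)=\tau q_1^{p-2}\in(\theta_*,1)$ and $\theta(1)=0$. So
$q_*\in(q_1,1)$, it is the unique maximizer of $\Lambda$ on $[q_1,1)$, and
$\Lambda''(q_*)<0$. Since $\Lambda(q)\to-\infty$ as $q\to1$, there is
$\kappa_\beta>0$ with
\[
\Lambda(q)\le\Lambda(q_*)-\kappa_\beta(q-q_*)^2,\qquad q\in[q_1,1).
\]
Bernoulli's inequality gives $q_1^p\ge1-p\tau/(2\beta\gamma)$, and the last
term of \eqref{eq:Lambda} is nonnegative. Therefore
$\Lambda(q_*)\ge\Lambda(q_1)\ge
\beta E_0+\frac12\log\frac\tau{\beta\gamma}-\frac a2$, which is
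\eqref{eq:entropy}.

Now divide \eqref{eq:first} by $\VN$ and substitute $q=q_*+sN^{-1/2}$. Since
$\ell_N=o(\sqrt N)$, the integrand converges pointwise to
\[
\pi(ds)/ds:=(2\pi)^{-1/2}(1-q_*^2)^{-3/2}e^{\Lambda''(q_*)s^2/2}.
\]
The function $(1-q^2)^{-3/2}e^{3\Lambda(q)}$ is bounded. So, for $q\ge q_1$,
the integrand is at most $C_\beta e^{-\kappa_\beta s^2/2+|s|}$. Dominated
convergence finishes the proof.\qed

\subsection{Proof of Proposition \ref{prop:second}}
We use $\binom pk\le\binom p2\binom{p-2}{k-2}$ and $qq'+|x||x'|\le1$. For
$\bs,\bs'\in\Core$ they give
\begin{equation}\label{eq:cov}
\begin{split}
\beta^2\Cov(V(\bs),V(\bs'))
&=\beta^2N\sum_{k=2}^p\binom pk(qq')^{p-k}(x\cdot x')^k\\
&\le\beta^2N\binom p2(x\cdot x')^2\le\frac{\tau^2}2N\varrho^2.
\end{split}
\end{equation}
Consequently,
\[
\E e^{-\beta V(\bs)-\beta V(\bs')}\le
\E e^{-\beta V(\bs)}\;\E e^{-\beta V(\bs')}\;e^{\tau^2N\varrho^2/2},
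\]
and the two expectations on the right depend only on $q$ and $q'$. Under
$\mu_N\otimes\mu_N$ the variable $\varrho$ is independent of $(q,q')$ and has
density $\omega_{N-1}(1-\varrho^2)^{(N-4)/2}$. Integrating over $B\times B$,
we get
\[
\E[w^2(1+Q)]\le C\sqrt N\int_{-1}^1(1+N\varrho^2)\,
e^{-((1-\tau^2)N-4)\varrho^2/2}\,d\varrho\le C_1,
\]
because $\tau<1$. This is \eqref{eq:second}.

We deduce \eqref{eq:lower} by Talagrand's argument. Regard $w$ and $Q$ as
functions of the standard Gaussian vector $g=(g_2,\dots,g_p)$. As $V$ is
affine in $g$, the function $\log w$ is convex. Its gradient is the Gibbs
average of $-\beta\nabla_gV(\bs)$, so by \eqref{eq:cov},
\[
|\nabla_g\log w|^2=\beta^2\big\langle\Cov(V(\bs),V(\bs'))\big\rangle_B\le Q.
\]
By \eqref{eq:second} and the Paley--Zygmund and Markov inequalities,
\[
\P\{w\ge\tfrac12\}\ge\frac1{4C_1},\qquad
\P\{w\ge\tfrac12,\ Q>32C_1^2\}\le\frac1{8C_1}.
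\]
Thus $\mathcal A=\{g:w\ge\frac12,\ Q\le32C_1^2\}$ has probability at least
$1/(8C_1)$. Let $d(g)$ be the Euclidean distance from $g$ to $\mathcal A$. The
convex function $\log w$ lies above its tangent planes at the points of
$\mathcal A$, so
\[
\log w(g)\ge-\log2-\sqrt{32}\,C_1\,d(g).
\]
Finally, $d$ is $1$-Lipschitz and vanishes on $\mathcal A$. Hence
$(\E d)^2\,\P(\mathcal A)\le\Var d\le1$, and \eqref{eq:lower} follows.\qed

\section{Mass outside the core}\label{sec:outside}

\begin{prop}\label{prop:outside}
There are an event $\cG$, whose indicator is a local functional, and constants
$r,\epsilon_0,\delta_0>0$, none of which depends on $\beta$, with the
following properties. On $\Cp=\{q>0,\ |x|\le r\}$ we have $q^p\ge\frac12$, and:
\begin{enumerate}
\item If $\beta$ is so large that $\Core\subset\Cp$, then on $\cG$,
\[
W(\Cp\setminus\Core)\le Ce^{-\epsilon_0N}W(\Core).
\]
\item Call a critical point $\bs_0$ \emph{good} if $V_{\bs_0}\in\cG$. With
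probability tending to one, the set $\{H_N<m_N+\delta_0N\}$ is covered by the
caps $\{\bs:R(\bs,\bs_0)\ge\sqrt{1-r^2}\}$ around good critical points.
\end{enumerate}
\end{prop}

\subsection{The event $\cG$}
Choose $\lambda\in(0,(a-2)/3)$ so small that
$\int(a-\lambda+s)^{-1}d\nu^*(s)<\tau_0$. This is possible because the
integral equals $\theta_*<\tau_0$ at $\lambda=0$. Put $A=M+aI$, and let $\cG$
be the event that
\begin{equation}\label{eq:good}
A\succeq2\lambda I,\qquad \tr(A-\lambda I)^{-1}\le\tau_0N,\qquad
\max_{2\le k\le p}\,\max_{|x|=1}|h_k(x)|\le K\sqrt N .
\end{equation}
For a suitable $K=K(p)$, there is $c_0=c_0(p)>0$ such that
\begin{equation}\label{eq:goodprob}
\P(\cG^c)\le e^{-c_0N}.
\end{equation}
Indeed, the first condition fails with probability at most
$e^{-N\lambda^2/4}$. When it holds, the trace in the second equals $\tr f(M)$
for the bounded Lipschitz function $f(s)=1/\max\{a-\lambda+s,\lambda\}$. By
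Section \ref{sub:facts}, $\tr f(M)>\tau_0N$ has probability at most
$e^{-N^2/C}$. For the third condition, take a $\frac1{2p}$-net of the unit
sphere of $\R^{N-1}$ with at most $(5p)^N$ points. The maximum of
$|\langle g_k,x_1\otimes\cdots\otimes x_k\rangle|$ over unit vectors is at most
twice its maximum over the net, and a union bound applies.

On $\cG$, \eqref{eq:V} and \eqref{eq:hess} show that for $q>0$,
\[
\Big|V-m_N-\frac{\gamma N}2x^TAx\Big|\le C\big(N|x|^3+|x|^2\log N\big).
\]
Set $\epsilon_0=\lambda(\tau-\tau_0)/4$. We can thus fix $r=r(p)>0$ so small
that $q^p\ge\frac12$ on $\Cp$ and, on $\cG$,
\begin{equation}\label{eq:taylor}
\Big|V-m_N-\frac{\gamma N}2x^TAx\Big|\le\frac{\gamma N}2\,\epsilon_0|x|^2
\qquad\text{on }\Cp .
\end{equation}

\subsection{Proof of Proposition \ref{prop:outside}(1)}
Put $b=\beta\gamma N$, so that the core is given by $b|x|^2\le\tau N$. By
\eqref{eq:taylor},
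\begin{align*}
\beta(V-m_N)&\le\tfrac b2\,x^TAx+\tfrac12\epsilon_0\tau N
&&\text{on }\Core,\\
\beta(V-m_N)&\ge\tfrac b2\,x^T(A-\lambda I)x+\tfrac12(\lambda-\epsilon_0)\tau N
&&\text{on }\Cp\setminus\Core.
\end{align*}
On $\Cp$ the measure $\mu_N$ is proportional to $dx/q$, and $\frac12\le q\le1$.
Under the centered Gaussian law with covariance $(bA)^{-1}$, the mean of
$b|x|^2$ is $\tr A^{-1}\le\tau_0N$. By Markov's inequality, this law gives mass
at least $1-\tau_0/\tau$ to $\{b|x|^2\le\tau N\}$. Comparing the two Gaussian
integrals, we obtain
\[
\frac{W(\Cp\setminus\Core)}{W(\Core)}
\le\frac2{1-\tau_0/\tau}\,e^{-(\lambda-2\epsilon_0)\tau N/2}
\left(\frac{\det A}{\det(A-\lambda I)}\right)^{1/2}.
\]
The ratio of determinants is
$\det(I+\lambda(A-\lambda I)^{-1})\le e^{\lambda\tau_0N}$, by \eqref{eq:good}.
Since $(\lambda-2\epsilon_0)\tau-\lambda\tau_0\ge2\epsilon_0$, the claim
follows.\qed

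\subsection{Proof of Proposition \ref{prop:outside}(2)}
Let $\delta_0=\min\{\gamma\lambda r^2/4,\ c_0/(4C_0)\}$. By Lemma
\ref{lem:KR} and \eqref{eq:goodprob}, the expected number of critical points
that satisfy $|v(\bs_0)|\le\delta_0N$ and are not good is at most
$CNe^{-c_0N/2+C_0\delta_0N}\to0$. Also $\P\{v_1<-\delta_0N\}\to0$ by Theorem
\ref{thm:SZ}(b). So, with probability tending to one, every critical point in
the open set $\{H_N<m_N+\delta_0N\}$ is good and has $v(\bs_0)\ge-\delta_0N$.

Each connected component of this set contains a local minimum $\bs_0$. By
\eqref{eq:local}, \eqref{eq:good} and \eqref{eq:taylor}, on the boundary of the
cap around $\bs_0$ we have
\[
H_N\ge m_N+\frac{\gamma N}2(2\lambda-\epsilon_0)r^2-\delta_0N
\ge m_N+\delta_0N.
\]
The component does not meet this boundary, so it lies inside the cap.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

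Take $\beta>2C_0$ so large that Proposition \ref{prop:first} applies, that
$\Core\subset\Cp$, and that $\beta\delta_0>\beta E_0-\Lambda(q_*)$. The last
condition can be met because of \eqref{eq:entropy}, and it implies
\begin{equation}\label{eq:high}
e^{-\beta(m_N+\delta_0N)}=o(\VN).
\end{equation}
For fixed $c$ and large $N$ we have $B_c\subset\Core$. By \eqref{eq:local},
for any zonal set $B$,
\begin{equation}\label{eq:mass}
Z_{N,\beta}(OB)=\int_Be^{-\beta v(\bs_0)q^p}e^{-\beta V_{\bs_0}}\,d\mu_N .
\end{equation}

\subsection{Proof of part (1)}
By \eqref{eq:mass},
$Z_{N,\beta}(\Band_i(N^{-1/2}))\ge e^{-\beta|v_i|}W(B_1)_{\bs_0^i}$.
Propositions \ref{prop:first} and \ref{prop:second} show that $\VN/W(B_1)$ is
tight. By Corollary \ref{cor:transfer} and Theorem \ref{thm:SZ}(b),
\begin{equation}\label{eq:LB}
\VN\big/Z_{N,\beta}(\Band_i(N^{-1/2}))\quad\text{is tight for each }i.
\end{equation}
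In particular $\VN/Z_{N,\beta}$ is tight. Writing
$U=\bigcup_{i\in[k]}\Band_i(cN^{-1/2})$, it is therefore enough to prove that
\begin{equation}\label{eq:goal}
\lim_{k,c\to\infty}\limsup_{N\to\infty}\P\{Z_{N,\beta}(U^c)>t\VN\}=0
\qquad\text{for every }t>0.
\end{equation}

Consider the local functionals $F=\one_\cG W(\Cp)$ and
$F^c=\one_\cG W(\Cp\setminus B_c)$. Proposition \ref{prop:outside}(1) and
\eqref{eq:second} give
\[
\|F\|_2\le C\,\E W(\Core),\qquad
\|F^c\|_2\le C\,\E W(\Core\setminus B_c)+Ce^{-\epsilon_0N}\,\E W(\Core).
\]
Hence, by Proposition \ref{prop:first},
\begin{equation}\label{eq:norms}
\|F\|_2\le C_\beta\VN,\qquad
\limsup_{N\to\infty}\|F^c\|_2/\VN\le C\,\pi(\R\setminus[-c,c]).
\end{equation}

Fix $L>0$. Suppose that the covering in Proposition \ref{prop:outside}(2)
holds, that $v_1\ge-L$, and that at most $k$ critical points have
$|v(\bs_0)|\le L$. All of the latter are then among $\bs_0^i$, $i\in[k]$. By
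\eqref{eq:mass} and the bounds $\frac12\le q^p\le1$ on $\Cp$,
\begin{equation}\label{eq:UB}
Z_{N,\beta}(U^c)\le e^{-\beta(m_N+\delta_0N)}
+e^{\beta L}\sum_{|v(\bs_0)|\le L}F^c_{\bs_0}
+\sum_{v(\bs_0)>L}e^{-\beta v(\bs_0)/2}F_{\bs_0}.
\end{equation}
Lemma \ref{lem:KR} bounds the expectations of both sums. With $F\equiv1$ it
also bounds the expected number of critical points with $|v(\bs_0)|\le L$ by
$C_L$. By \eqref{eq:high}, \eqref{eq:norms} and Markov's inequality, the
$\limsup$ in \eqref{eq:goal} is at most
\[
\limsup_{N\to\infty}\P\{v_1<-L\}+\frac{C_L}k
+\frac{C_{\beta,L}}t\,\pi(\R\setminus[-c,c])
+\frac{C_\beta}t\int_L^\infty e^{-(\beta/2-C_0)v}\,dv.
\]
Letting $k,c\to\infty$ and then $L\to\infty$ proves \eqref{eq:goal}.\qed

\subsection{Proof of part (2)}
Use the coordinates $(x,q)$ centered at $\bs_0^i$. By \eqref{eq:mass}, the
density of $G^{c,i}_{N,\beta}$ with respect to the probability measure
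proportional to $\one_{B_c}e^{-\beta V_{\bs_0^i}}d\mu_N$ is at most
$e^{\beta|v_i|}$. Therefore
\[
T_i:=N\iint\varrho^2\,dG^{c,i}_{N,\beta}\,dG^{c,i}_{N,\beta}
\le e^{2\beta|v_i|}\,Q(B_c)_{\bs_0^i}.
\]
By Proposition \ref{prop:second}, Corollary \ref{cor:transfer} and Theorem
\ref{thm:SZ}(b), $T_i$ is tight. For two points of the band,
$R(\bs,\bs')=qq'+|x||x'|\varrho$, and so
$|R(\bs,\bs')-q_*^2|\le2cN^{-1/2}+|\varrho|$. For $\rho>2c$, Markov's
inequality gives
\[
G^{c,i}_{N,\beta}\otimes G^{c,i}_{N,\beta}
\big\{|R(\bs,\bs')-q_*^2|>\rho N^{-1/2}\big\}
\le\min\big\{1,\ T_i/(\rho-2c)^2\big\}.
\]
Taking expectations proves the claim with the upper signs. For even $p$,
$G^{c,-i}_{N,\beta}$ is the image of $G^{c,i}_{N,\beta}$ under
$\bs\mapsto-\bs$, which gives the lower signs.\qed

\subsection{Proof of part (3)}
Let $e_i=\bs_0^i/\sqrt N$. For $\bs$ with law $G^{c,i}_{N,\beta}$, write
$\bs/\sqrt N=qe_i+y$ with $y\perp e_i$, and let
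$\Sigma=\int yy^T\,dG^{c,i}_{N,\beta}$. The squared Frobenius norm of $\Sigma$
is the average of $(y_1\cdot y_2)^2$ over two independent samples, so it is at
most $T_i/N$. Hence, for every unit vector $e$,
\[
\int|e\cdot y|\,dG^{c,i}_{N,\beta}\le(e^T\Sigma e)^{1/2}\le(T_i/N)^{1/4}.
\]
For $\bs'$ with law $G^{c,j}_{N,\beta}$, write likewise
$\bs'/\sqrt N=q'e_j+y'$. Then
\[
R(\bs,\bs')=qq'\,e_i\cdot e_j+q\,e_i\cdot y'+y\cdot\bs'/\sqrt N,
\]
and therefore
\begin{equation}\label{eq:cross}
\iint\big|R(\bs,\bs')-qq'R(\bs_0^i,\bs_0^j)\big|\,
dG^{c,i}_{N,\beta}\,dG^{c,j}_{N,\beta}\le(T_i/N)^{1/4}+(T_j/N)^{1/4}.
\end{equation}
The right side tends to $0$ in probability. If $i\ne\pm j$, so does
$R(\bs_0^i,\bs_0^j)$, by Theorem \ref{thm:SZ}(c). Markov's inequality and
bounded convergence complete the proof.\qed

\section{Proofs of Corollaries \ref{cor:FE} and \ref{cor:chaos}}\label{sec:cors}

\subsection{Proof of Corollary \ref{cor:FE}}
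The bound \eqref{eq:UB} remains valid with $Z_{N,\beta}$ on the left if $F^c$
is replaced by $F$. By Lemma \ref{lem:KR} and \eqref{eq:norms},
$Z_{N,\beta}/\VN$ is tight. Its reciprocal is tight by \eqref{eq:LB}. It
remains to insert \eqref{eq:mN} into the definition of $\VN$.\qed

\subsection{Proof of Corollary \ref{cor:chaos}}
By \eqref{eq:LB} and Corollary \ref{cor:FE}, there is $\kappa'>0$ such that,
with probability at least $\frac12$, the bands $\Band_1(N^{-1/2})$ and
$\Band_2(N^{-1/2})$ have Gibbs mass at least $\kappa'$ at each of the two
temperatures. The proof of \eqref{eq:cross} applies unchanged when the two
measures have different temperatures. With $(i,j)=(1,1)$ it gives an overlap
close to $q_*(\beta_1)q_*(\beta_2)$, and with $(i,j)=(1,2)$ an overlap close
to $0$. So we may take $\kappa=(\kappa')^2/2$.\qed

\section{Concluding remarks}

The argument shows that the mass of a deep band lies within a tight factor of
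$\VN$, which is all that Theorem \ref{thm:main} requires. It does not identify
the limiting law of that factor. For this finer information, and for the
results on disorder chaos, we refer to \cite{Sub17b}.

\section*{Appendix: the Kac--Rice formula and the proof of Lemma \ref{lem:KR}}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

The Kac--Rice formula with weights \cite[Theorem 6.4]{AW} states that the
expected sum of a weight $Y(\bs_0,H_N)$ over the critical points is
\[
\int_{\SN}\E\big[\,|\det\nabla^2H_N(\bs)|\,Y(\bs,H_N)\ \big|\
\nabla H_N(\bs)=0\big]\,\phi_{\bs}(0)\,d\bs ,
\]
where $\phi_{\bs}$ is the density of $\nabla H_N(\bs)$ and $d\bs$ is surface
measure. It is stated there for bounded continuous weights. As $H_N$ ranges
over a finite dimensional space and both sides define finite Borel measures in
$(\bs,H_N)$, it holds for all measurable $Y\ge0$.

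By rotational invariance we may evaluate the integrand at $\nh$. The field $V$
is independent of $H_N(\nh)\sim\mathcal N(0,N)$ and of $\nabla H_N(\nh)$. Using
\eqref{eq:hess}, we get
\begin{equation}\label{eq:KRexact}
\E\sum_{\bs_0}\psi(v(\bs_0))F_{\bs_0}
=\kappa_N\int_\R\psi(v)\,e^{-(m_N+v)^2/2N}\,
\E\big[|\det(M+t_vI)|\,F\big]\,dv
\end{equation}
for a constant $\kappa_N>0$. The case $F\equiv1$ identifies
$D_N(m_N)=\kappa_Ne^{-m_N^2/2N}\,\E|\det(M+t_0I)|$, which is bounded by Theorem
\ref{thm:SZ}(a). Also $e^{-(m_N+v)^2/2N}\le e^{-m_N^2/2N}e^{C|v|}$. By the
Cauchy--Schwarz inequality in \eqref{eq:KRexact}, it suffices to show that
\begin{equation}\label{eq:det}
\|\det(M+t_vI)\|_2\le Ce^{C|v|}\,\E|\det(M+t_0I)|,\qquad v\in\R.
\end{equation}
A bound of this type appears in \cite[Corollary 23]{Sub17a}. We give a direct
proof based on concentration of linear statistics, as in \cite{GZ}.

Let $\eta=(a-2)/3$, $f(s)=\log\max\{|s|,\eta\}$ and $\Phi=\tr f(M+t_0I)$. The
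function $f$ is Lipschitz and $|t_v-t_0|\le C|v|/N$, so
\[
|\det(M+t_vI)|\le e^{\tr f(M+t_vI)}\le e^{\Phi+C|v|}.
\]
By Section \ref{sub:facts}, $\Phi$ is a $C$-Lipschitz function of $g_2$. Hence
$\|e^\Phi\|_2\le Ce^{\E\Phi}$, and $\Phi\ge\E\Phi-C$ with probability at least
$\frac12$. With probability tending to one, $M+t_0I\succeq\eta I$, and then
$|\det(M+t_0I)|=e^\Phi$. Therefore $\E|\det(M+t_0I)|\ge C^{-1}e^{\E\Phi}$.
This proves \eqref{eq:det} and the lemma.\qed

\begin{thebibliography}{99}

\bibitem{AGZ} G.~W. Anderson, A.~Guionnet and O.~Zeitouni.
\emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{ABC} A.~Auffinger, G.~Ben Arous and J.~\v{C}ern\'y.
Random matrices and complexity of spin glasses.
\emph{Comm. Pure Appl. Math.} 66 (2013), 165--201.

\bibitem{AW} J.-M. Aza\"is and M.~Wschebor.
\emph{Level Sets and Extrema of Random Processes and Fields}. Wiley, 2009.

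\bibitem{BL} J.~Baik and J.~O. Lee.
Fluctuations of the free energy of the spherical Sherrington--Kirkpatrick
model. \emph{J. Stat. Phys.} 165 (2016), 185--224.

\bibitem{BSZ} G.~Ben Arous, E.~Subag and O.~Zeitouni.
Geometry and temperature chaos in mixed spherical spin glasses at low
temperature: the perturbative regime.
\emph{Comm. Pure Appl. Math.} 73 (2020), 1732--1828.

\bibitem{CH} P.~Carmona and Y.~Hu.
On the partition function of a directed polymer in a Gaussian random
environment. \emph{Probab. Theory Related Fields} 124 (2002), 431--457.

\bibitem{CNZ} C.~Cosco, S.~Nakajima and O.~Zeitouni.
Maximum of the two-dimensional directed polymer in the critical window.
arXiv:2610.41989, 2026.

\bibitem{DS} K.~R. Davidson and S.~J. Szarek.
Local operator theory, random matrices and Banach spaces. In
\emph{Handbook of the Geometry of Banach Spaces}, Vol.~I, 317--366.
North-Holland, 2001.

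\bibitem{GZ} A.~Guionnet and O.~Zeitouni.
Concentration of the spectral measure for large matrices.
\emph{Electron. Commun. Probab.} 5 (2000), 119--136.

\bibitem{HMP} B.~Huang, A.~Montanari and H.~T. Pham.
Approximating the Gibbs measure of spherical spin glasses to within
$o(N^{-1/2})$ in the replica symmetric phase. arXiv:2610.32649, 2026.

\bibitem{Sub17a} E.~Subag.
The complexity of spherical $p$-spin models: a second moment approach.
\emph{Ann. Probab.} 45 (2017), 3385--3450. arXiv:1504.02251.

\bibitem{Sub17b} E.~Subag.
The geometry of the Gibbs measure of pure spherical spin glasses.
\emph{Invent. Math.} 210 (2017), 135--209. arXiv:1604.00679.

\bibitem{Sub26} E.~Subag.
Geometry of spherical spin glasses. arXiv:2601.15966, 2026.

\bibitem{SZ} E.~Subag and O.~Zeitouni.
The extremal process of critical points of the pure $p$-spin spherical spin
glass model. \emph{Probab. Theory Related Fields} 168 (2017), 773--820.
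arXiv:1509.03098.

\bibitem{Tal03} M.~Talagrand.
\emph{Spin Glasses: A Challenge for Mathematicians}. Springer, 2003.

\bibitem{Tal06} M.~Talagrand.
Free energy of the spherical mean field model.
\emph{Probab. Theory Related Fields} 134 (2006), 339--382.

\end{thebibliography}

\end{document}
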